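\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}{COROLLARY}
\newtheorem{lem}{LEMMA}
\newtheorem{prop}{PROPOSITION}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Edm}{\mathcal E^{\rm DM}}
\newcommand{\Egp}{\mathcal E^{\rm GP}}
\newcommand{\Endm}{E^{\rm DM}}
\newcommand{\Engp}{E^{\rm GP}}
\newcommand{\Eqm}{E^{\rm QM}}
\newcommand{\gdm}{\gamma^{\rm DM}}
\newcommand{\rdm}{\rho^{\rm DM}}
\newcommand{\Pdm}{P^{\rm DM}}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\ba}{\boldsymbol\alpha}
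\newcommand{\tP}{\widetilde\Psi}

\title{\bf Energy of a Dilute, Rotating Gas\\ up to a Bounded Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ trapped particles in three dimensions, under rotation or in
a general magnetic field, in the Gross-Pitaevskii (GP) limit. The
repulsive interaction may have a hard core. We prove that the absolute
ground state energy equals $N$ times the minimum of the GP density matrix
functional, up to an error that is bounded in $N$. The bosonic ground
state energy is given by the usual GP functional with the same accuracy,
without any uniqueness or non-degeneracy assumption on its minimizers.
In an axially symmetric trap, the reduced density matrices of absolute
ground states converge at the rate $N^{-1/2}$. For traps growing at least
like a power, the exponential growth rate of the ground state degeneracy
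is shown to be the von Neumann entropy of the minimizing density matrix.
\end{abstract}

\section{Introduction}

A dilute Bose gas responds to rotation by forming vortices. Their
description rests on the Gross-Pitaevskii (GP) functional, and it is
natural to ask how accurately this functional reproduces the many-body
problem. For a gas at rest, its validity to leading order in the particle
number $N$ was proved in \cite{LSY00,LS02}. Seiringer \cite{S03} showed
that under rotation there are two different problems. The {\it absolute}
ground state, defined without any permutation symmetry, is governed by a
functional of density matrices: he proved convergence of the energy per
particle and of all reduced density matrices. The {\it bosonic} ground
state can have a higher energy per particle. That it is governed by the
usual GP functional was proved by Lieb and Seiringer \cite{LS06}, and by
a different method by Nam, Rougerie and Seiringer \cite{NRS}. These three
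results determine the energy up to $o(N)$.

Much more is known without rotation. An error $O(1)$ in the energy,
together with a bounded number of excited particles, was obtained on the
torus in \cite{BBCS}. For traps it is due to Nam, Napi\'orkowski, Ricaud
and Triay \cite{NNRT}, for integrable interactions of small scattering
length, and to Brennecke, Schlein and Schraven \cite{BSS1}, for
interactions in $L^3$ of any scattering length. Both papers need a
differentiable trap potential. The term of order one was then identified
in \cite{BSS2,NT}. Concerning hard cores, it is remarked in \cite{NNRT}
that the lower bound there extends to them, while the upper bound uses
integrability. Upper bounds of this precision or better for hard spheres
\cite{BCOPS,BCGOPS,BBCOS} concern the homogeneous gas. The works just
listed expand around a single positive condensate wave function. Under
rotation, GP minimizers are complex, may form continuous families
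\cite{S02,S03}, and are not known to be non-degenerate. Moreover, once
the two ground state problems separate, they are not ground states of
their own mean-field operators. To our knowledge, no $O(1)$ bound has been
available in this situation, for either problem.

We prove such a bound for both. It holds for every value of the coupling
constant and for all traps and interactions admitted in \cite{S03},
including hard cores. Axial symmetry is not needed for the energy, and the
rotation may be replaced by any magnetic field. We also obtain rates for
the reduced density matrices, and the exact exponential rate of the ground
state degeneracy discovered in \cite{S03}.

We now define the system. Let
\begin{equation}
H_0=(-i\nabla-A(x))^2+W(x)
\end{equation}
on $L^2(\R^3)$, where $A\in L^2_{\rm loc}(\R^3;\R^3)$,
$W\in L^\infty_{\rm loc}(\R^3)$ and $W(x)\to\infty$ as $|x|\to\infty$.
After adding a constant we may assume $W\geq1$. The operator $H_0$ is
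defined by its quadratic form and has compact resolvent \cite{AHS}. A trap
$V$ rotating with angular velocity $\Omega$ corresponds to
\begin{equation}\label{rot}
A=\tfrac12\,\Omega\wedge x\,,\qquad W=V-|A|^2\,,\qquad
H_0=-\Delta-\Omega\cdot L+V\,,
\end{equation}
with $L=-ix\wedge\nabla$. We speak of the {\it axially symmetric case} if
(\ref{rot}) holds, $V$ is invariant under rotations around the axis of
$\Omega$, and $\vartheta V-|A|^2$ is bounded below for some
$0<\vartheta<1$. This is the setting of \cite{S03}; the last condition
says that $|\Omega|$ is below the critical angular velocity.

Let $v:\R^3\to[0,\infty]$ be measurable and radial, vanish for $|x|>R_0$,
and have scattering length $1$. Then $v_a(x)=a^{-2}v(x/a)$ has scattering
length $a$. The Hamiltonian is
\begin{equation}
H_{N,a}=\sum_{i=1}^NH_0^{(i)}+\sum_{1\leq i<j\leq N}v_a(x_i-x_j)\,,
\end{equation}
again in the sense of forms. Its ground state energy on all of
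$L^2(\R^{3N})$ is denoted by $\Eqm(N,a)$. For bosons with $r$ internal
states the one-particle space is $\hh_r=L^2(\R^3;\C^r)$, and $H_{N,a}$
acts on the symmetric tensor power of $\hh_r$ without affecting the
internal states. We write $\Eqm_r(N,a)$ for the corresponding ground state
energy, so that $r=1$ is the usual bosonic problem. Clearly
$\Eqm\leq\Eqm_r$. The GP limit is $N\to\infty$ with $g=Na$ bounded.

\section{Gross-Pitaevskii Functionals}

For a one-particle density matrix $\gamma$ on $L^2(\R^3)$, that is,
$\gamma\geq0$ and $\Tr\gamma=1$, with density $\rho_\gamma$, the density
matrix (DM) functional of \cite{S02,S03} is
\begin{equation}
\Edm_g[\gamma]=\Tr[H_0\gamma]+4\pi g\int\rho_\gamma^2\,.
\end{equation}
Its infimum is $\Endm(g)$. For $u\in\hh_r$ we write
$\|u\|_+^2=\langle u,H_0u\rangle$ and $\rho_u=|u|^2$, and set
\begin{equation}
\Egp_g[u]=\|u\|_+^2+4\pi g\int\rho_u^2\,,\qquad
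\Engp_r(g)=\min_{\|u\|=1}\Egp_g[u]\,.
\end{equation}
The minimum is attained by compactness. We have
$\Egp_g[u]=\Edm_g[\gamma_u]$, where
$\gamma_u=\sum_{\sigma=1}^r|u_\sigma\rangle\langle u_\sigma|$. Hence
$\Engp_r(g)$ decreases to $\Endm(g)$ as $r\to\infty$.

In the axially symmetric case with $g>0$, the following is known
\cite[Prop.~1]{S03}. The DM functional has a unique minimizer $\gdm$. Its
density $\rdm$ is bounded and axially symmetric, and its range lies in the
ground state space of
\begin{equation}
h=H_0+8\pi g\rdm\,.
\end{equation}
We denote by $\Pdm$ the finite rank projection onto this space. For a
large class of traps, $\Omega\neq0$ and $g$ large, the rank of $\gdm$ is
at least two and $\Endm(g)<\Engp_1(g)$ \cite[Thm.~1]{S03}. We shall need
uniqueness in a quantitative form, which is proved in the Appendix.

\begin{prop}[Stability of the DM minimizer]\label{P1}
In the axially symmetric case, for every $g>0$ there is a constant $C$
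such that all density matrices $\gamma$ satisfy
\begin{equation}
\Tr[(1-\Pdm)\gamma]+\|\gamma-\gdm\|_1^2
\leq C\big(\Edm_g[\gamma]-\Endm(g)\big)\,.
\end{equation}
\end{prop}

\section{Main Results}

Fix $g_0>0$. Unless stated otherwise, constants $C$ depend only on $H_0$,
$R_0$ and $g_0$, and on $r$ if internal states are present. Constants
$C_n$ may also depend on $n$.

For an $N$-particle density matrix $\Gamma$, let $\Gamma^{(n)}$ be the
$n$-particle marginal of its average over all permutations, normalized to
have trace one. We say that a probability measure $\nu$ on one-particle
density matrices {\it represents $\Gamma$ with accuracy $\delta$} if
\begin{align}
\Big\|\Gamma^{(n)}-\int\gamma^{\otimes n}\,d\nu(\gamma)\Big\|_1
&\leq C_n\,\delta^{1/2}\qquad(1\leq n\leq N)\,,\label{R1}\\
\Tr[\Pi\,\Gamma^{(1)}]&\leq2\int\Tr[\Pi\gamma]\,d\nu(\gamma)+C\delta
\label{R2}
\end{align}
for all orthogonal projections $\Pi$. Measures on unit vectors $u$ are
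regarded as measures on the projections $|u\rangle\langle u|$.

\begin{thm}[Absolute ground state]\label{T1}
There is a constant $C$ such that the following holds for $N\geq C$ and
$0<g=Na\leq g_0$.

{\rm (a)} The ground state energy satisfies
\begin{equation}
\big|\Eqm(N,a)-N\Endm(g)\big|\leq C\,.
\end{equation}

{\rm (b)} Let $\Gamma$ be a density matrix on $L^2(\R^{3N})$ with
$\Tr[H_{N,a}\Gamma]\leq\Eqm(N,a)+\zeta$, and put $\delta=(1+\zeta)/N$.
Then $\Gamma$ is represented with accuracy $\delta$ by a measure $\nu$
with
\begin{equation}\label{nuDM}
\int\big(\Edm_g[\gamma]-\Endm(g)\big)\,d\nu(\gamma)\leq C\delta\,.
\end{equation}

{\rm (c)} In the axially symmetric case, with constants that also depend
on $g$,
\begin{equation}\label{rate}
\big\|\Gamma^{(n)}-(\gdm)^{\otimes n}\big\|_1
\leq C_n\sqrt{\frac{1+\zeta}N}\,,\qquad
\Tr[(1-\Pdm)\Gamma^{(1)}]\leq C\,\frac{1+\zeta}N\,.
\end{equation}
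\end{thm}

The main theorem of \cite{S03} is the qualitative form of (a) and (c),
with errors $o(N)$ in the energy and $o(1)$ in the density matrices when
$\zeta=o(N)$. The next theorem sharpens \cite{LS06,NRS} in the same way.

\begin{thm}[Bosonic ground state]\label{T2}
For every $r\geq1$ there is a constant $C$ such that for $N\geq C$ and
$0<g=Na\leq g_0$,
\begin{equation}
\big|\Eqm_r(N,a)-N\Engp_r(g)\big|\leq C\,.
\end{equation}
Every bosonic density matrix $\Gamma$ with
$\Tr[H_{N,a}\Gamma]\leq\Eqm_r(N,a)+\zeta$ is represented with accuracy
$\delta=(1+\zeta)/N$ by a measure $\nu$ on the unit sphere of $\hh_r$ with
\begin{equation}\label{nuGP}
\int\big(\Egp_g[u]-\Engp_r(g)\big)\,d\nu(u)\leq C\delta\,.
\end{equation}
\end{thm}

\noindent{\bf Remark 1.} For $A=0$ and regular potentials, the difference
$\Eqm_1-N\Engp_1$ converges to a constant given by Bogoliubov theory
\cite{BSS2,NT}. Thus $O(1)$ is the order of the first correction to GP
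theory. We do not identify this correction here. Our energy bounds are
uniform in $g$, also across values at which the vortex pattern changes.

\medskip
\noindent{\bf Remark 2.} Suppose that a GP minimizer $\phi$ (for $r=1$) is
the non-degenerate ground state of $H_0+8\pi g|\phi|^2$, as is always the
case for $A=0$. The identity (\ref{ident}) below, with $|\phi|^2$ in place
of $\rdm$, then shows that $\Egp_g[u]-\Engp_1(g)$ controls
$1-|\langle\phi,u\rangle|^2$. By (\ref{R2}),
\[
1-\langle\phi,\Gamma^{(1)}\phi\rangle\leq C(1+\zeta)/N\,.
\]
This extends the optimal condensation bound of \cite{NNRT,BSS1} to hard
cores at arbitrary coupling, and to traps that are merely locally bounded.

\medskip
Let $\NN(N,a)$ be the multiplicity of the absolute ground state. It was
shown in \cite{S03} that $\NN$ grows exponentially if $\gdm$ has rank at
least two, with upper and lower bounds on the rate that do not match.
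Write $S(X)=-\Tr[X\ln X]$.

\begin{cor}[Degeneracy and entropy]\label{C1}
Consider the axially symmetric case, and assume that $W(x)\geq c|x|^s$ for
some $c,s>0$. For fixed $g>0$,
\begin{equation}
\ln\NN(N,g/N)=N\,S(\gdm)+O\big(N^{1/2}\ln N\big)\,.
\end{equation}
\end{cor}

We briefly describe the method and its sources. As in \cite{LS06}, the
low modes are replaced by complex numbers $z$ by means of coherent states
\cite{LSY05}; here their number is independent of $N$. The interaction is
bounded below by completing a square, an idea from \cite{BFS,FS} that we
use in a form close to \cite{NNRT}. The new point is that the wave
function in this square, and also the chemical potential, are
{\it functions of $z$}. They are obtained by solving the GP equation in
the high modes only, in the manner of a Lyapunov--Schmidt reduction. All
possible degeneracy is then contained in the classical variable $z$, where
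it does no harm. The measure $\nu$ comes from the coherent state
distribution, as in \cite{CKMR}.

The upper bound uses a Jastrow factor whose range is of order one in GP
units. For homogeneous hard spheres such a factor was analyzed in
\cite{BCGOPS}. We add a one-body factor that compensates for its effect on
the density, and control the fluctuations by a recursion in the particle
number. Finally, the absolute ground state is reduced to bosons with
boundedly many internal states. This refines the argument on the columns
of Young diagrams in \cite[Sect.~4.4]{S03}.

\section{Proofs}

Section~\ref{prel} contains two auxiliary lemmas. In Section~\ref{main}
we deduce both theorems from an upper and a lower bound for bosons with
internal states. These bounds are proved in Sections~\ref{upper}
and~\ref{lower}, and the corollary in Section~\ref{deg}.

\subsection{Preliminaries}\label{prel}

We put $\bar E=\Engp_1(g_0)$, which bounds all the energies $\Engp_r(g)$
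and $\Endm(g)$. The diamagnetic inequality
$|e^{-sH_0}u|\leq e^{-s}e^{s\Delta}|u|$ and its form version \cite{AHS}
give, together with Sobolev's inequality,
\begin{equation}\label{sob}
\|u\|+\big\|\nabla|u|\big\|+\|u\|_6\leq C\|u\|_+\,.
\end{equation}

We recall the properties of the scattering solution
\cite[App.~C]{LSSY}. Let $w\geq0$ be radial, with finite range $R_w$ and
scattering length $a_w\leq R_w$. There is a radial, non-decreasing,
subharmonic function $0\leq f_w\leq1$, equal to $1-a_w/|x|$ for $|x|>R_w$,
with the following property. For $\ell>R_w$, the function $f_w/f_w(\ell)$
minimizes $\int_{|x|\leq\ell}(2|\nabla f|^2+wf^2)$ among functions with
boundary value $1$, and the minimum is $8\pi a_w/(1-a_w/\ell)$. By
Newton's theorem,
\begin{equation}\label{newton}
1-f_w\leq a_w/|x|\,,\qquad|\nabla f_w|\leq a_w/|x|^2\,.
\end{equation}
If $w$ is bounded, then $2\Delta f_w=wf_w$ and $\int wf_w=8\pi a_w$.

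By the variational principle, weak compactness and monotone convergence,
the scattering length of $\min\{v_a,j\}$ increases to $a$ as $j\to\infty$.
Given $N$ and $a$, we can therefore fix a {\it bounded} $w\leq v_a$ with
range at most $R_0a$ and $a(1-1/N)\leq a_w\leq a$. Define $U=Nwf_w$. Then
\begin{equation}\label{U}
8\pi g(1-1/N)\leq\|U\|_1\leq8\pi g\,,\qquad
U*\frac1{8\pi|x|}=N(1-f_w)\,,
\end{equation}
and $U$ is supported in $|x|\leq C/N$. No constant below depends on
$\|w\|_\infty$. By H\"older's and Young's inequalities,
\begin{equation}\label{tri}
\big\|\big(U*(\bar\phi_1\cdot\phi_2)\big)\phi_3\big\|
\leq C\|\phi_1\|_+\|\phi_2\|_+\|\phi_3\|_+\,.
\end{equation}
Let $\V(\phi)=\frac12\iint U(x-y)\rho_\phi(x)\rho_\phi(y)\,dx\,dy$. For
$\rho=\rho_\phi$ we have
\[
\|\rho(\cdot+y)-\rho\|_2^2
\leq2|y|\,\|\nabla\rho\|_{3/2}\|\rho\|_3\leq C|y|\,\|\phi\|_+^4\,,
\]
and hence
\begin{equation}\label{VGP}
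\V(\phi)=\tfrac12\|U\|_1\!\int\!\rho^2
-\tfrac14\!\int\! U(y)\|\rho(\cdot+y)-\rho\|_2^2\,dy
\geq4\pi g\!\int\!\rho^2-\frac CN\|\phi\|_+^4\,.
\end{equation}

Let $\xi_j$ be an orthonormal eigenbasis of $H_0$ in $\hh_r$, with
increasing eigenvalues $e_j$. For $K>0$ let $P$ be the projection onto the
$\xi_j$ with $e_j\leq K$, let $D$ be its rank, and let $Q=1-P$. On the
bosonic Fock space $\F(\hh_r)$, let $c_j$ annihilate $\xi_j$. We use the
vector notation $\bc\Phi=\sum_j\xi_j\otimes c_j\Phi$. Iterating it gives
$\bc^{\otimes n}\Phi\in\hh_r^{\otimes n}\otimes\F(\hh_r)$. One-particle
operators in front of $\bc\Phi$ act on the first factor.

The first lemma is a variant of the bound on quadratic Hamiltonians in
\cite{NNRT}. Thanks to the diamagnetic inequality, it requires no
regularity beyond finite energy.

\begin{lem}\label{L1}
Let $\kappa\geq1$ and $K\geq2\kappa$. Let $\phi\in\hh_r$ and
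$\psi\in Q\hh_r$ have finite norm $\|\cdot\|_+$, and put
\[
k(x,y)=U(x-y)\,\phi(x)\otimes\phi(y)\,,\qquad\bq=Q\bc-\psi\,.
\]
If $\Phi\in\F(Q\hh_r)$ is a unit vector with bounded particle number and
finite energy, then
\begin{multline}
\|H_0^{1/2}\bq\Phi\|^2+\re\langle k\otimes\Phi,\bq^{\otimes2}\Phi\rangle
\geq\big(\kappa-C_1\|\phi\|_+^4\big)\|\bq\Phi\|^2-C_1\kappa\|\phi\|_+^4\\
-\frac N2\iint\big(U(1-f_w)\big)(x-y)\,\rho_\phi(x)\rho_\phi(y)\,dx\,dy\,,
\end{multline}
where $C_1$ depends only on $g_0$.
\end{lem}

\begin{proof}
All indices in this proof exceed $D$. The components $q_j$ of $\bq$
satisfy the canonical commutation relations. Let $t=H_0-\kappa$ on
$Q\hh_r$. Its eigenvalues are $t_j=e_j-\kappa\geq e_j/2$. Put
$k_{jl}=\langle\xi_j\otimes\xi_l,k\rangle$ and
$\eta_{jl}=k_{jl}/(t_j+t_l)$; both are symmetric in $j,l$. Expanding
$\sum_jt_j\|(q_j+\sum_l\eta_{jl}q_l^*)\Phi\|^2\geq0$ gives
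\begin{equation}\label{square}
\|t^{1/2}\bq\Phi\|^2+\re\langle k\otimes\Phi,\bq^{\otimes2}\Phi\rangle
\geq-\frac12\sum_{j,l}\frac{|k_{jl}|^2}{t_j+t_l}-\|B\|^2\|\bq\Phi\|^2\,,
\end{equation}
where $\|B\|$ is the operator norm of the matrix
$B_{jl}=t_j^{1/2}\eta_{jl}$.

By (\ref{tri}), $|\langle y\otimes y',k\rangle|\leq
C\|\phi\|_+^2\|y\|\,\|t^{1/2}y'\|$ for $y,y'\in Q\hh_r$. Writing
$(t_j+t_l)^{-1}=\int_0^\infty e^{-s(t_j+t_l)}ds$, we find that $\|B\|$ is
at most
\[
C\|\phi\|_+^2\sup_{\|y\|=\|y'\|=1}\int_0^\infty
\|t^{1/2}e^{-st}y\|\,\|t^{1/2}e^{-st}y'\|\,ds\leq C\|\phi\|_+^2\,,
\]
since $\int_0^\infty\|t^{1/2}e^{-st}y\|^2ds=\frac12\|y\|^2$.

Next, $(\lambda-2\kappa)^{-1}\leq\lambda^{-1}+4\kappa\lambda^{-2}$ for
$\lambda\geq4\kappa$. With $H^{(2)}=H_0\otimes1+1\otimes H_0$, the sum in
(\ref{square}) is therefore at most
\begin{equation}\label{twoterms}
\langle k,(H^{(2)})^{-1}k\rangle+4\kappa\|(H^{(2)})^{-1}k\|^2\,.
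\end{equation}
We apply the diamagnetic inequality on $\R^6$ to each component
$k_{\sigma\sigma'}$. In center of mass and relative coordinates $(X,y)$,
the Laplacian is $\frac12\Delta_X+2\Delta_y$, and we drop $\Delta_X$ for
an upper bound. Write $|k_{\sigma\sigma'}|=U(y)F(X,y)$. The contribution
of this component to the first term in (\ref{twoterms}) is at most
\[
\iiint\frac{U(y)U(y')F(X,y)F(X,y')}{8\pi|y-y'|}\,dX\,dy\,dy'
\leq N\iint U(y)(1-f_w(y))F(X,y)^2\,dX\,dy\,,
\]
by $2FF'\leq F^2+F'^2$ and (\ref{U}). Since $(2-2\Delta_y)^{-1}$ is
bounded from $L^1(\R^3)$ to $L^2(\R^3)$, the contribution to
$\|(H^{(2)})^{-1}k\|^2$ is at most
\[
C\int\Big(\int UF\,dy\Big)^2dX\leq C\|U\|_1\iint UF^2\,dX\,dy\,.
\]
The sum of $F^2$ over the components is
$\rho_\phi(X+y/2)\rho_\phi(X-y/2)$. Together with
$\V(\phi)\leq C\|\phi\|_+^4$, this proves the lemma.
\end{proof}

The second lemma attaches a wave function and a chemical potential to
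every configuration $z\in P\hh_r\cong\C^D$ of the low modes.

\begin{lem}\label{L2}
There are constants $R$, $M_*$ and $K_0$, independent of $N$ and
$g\leq g_0$, such that for each $K\geq K_0$ the following holds. There are
functions $\chi_z\in[0,1]$, $M_z\in[-M_*,M_*]$ and $\psi_z\in Q\hh_r$ of
$z\in P\hh_r$, with $\|\psi_z\|_+\leq R$. They vanish for
$\|z\|_+\geq2R$, and they are Lipschitz continuous (for $\psi_z$, in the
norm $\|\cdot\|_+$), uniformly in $N$ and $g$. The function
$\phi_z=z+\psi_z$ satisfies
\begin{equation}\label{high}
Q\big[(H_0-M_z)\phi_z+\chi_z(U*\rho_{\phi_z})\phi_z\big]=0\,.
\end{equation}
Moreover, there are unit vectors $u_z$, measurable in $z$ and with
$\|u_z\|_+\leq C$, such that
\[
J(z):=\|\phi_z\|_+^2-M_z(\|\phi_z\|^2-1)+(2\chi_z-\chi_z^2)\V(\phi_z)
\]
obeys
\begin{equation}\label{J}
J(z)\geq\Egp_g[u_z]+\tfrac18\|\phi_z-u_z\|^2-C/N\,.
\end{equation}
\end{lem}

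\begin{proof}
Let $R^2=2\bar E+2$. Let $m_*\geq9R^2$ be an upper bound, independent of
$N$ and $g$, for $m_0(\phi)=\|\phi\|_+^2+2\V(\phi)$ on the ball
$\|\phi\|_+\leq3R$. With $\Lambda=m_*^2$, define
\[
m(\phi)=m_0(\phi)-\Lambda(\|\phi\|^2-1)\,,\qquad
G(\phi)=\big(U*\rho_\phi-m(\phi)\big)\phi\,.
\]
On this ball $m$ is Lipschitz and bounded by some $M_*$. By (\ref{tri}),
$G$ maps the ball to $\hh_r$ with norm and Lipschitz constant at most some
$L\geq1$. Neither $M_*$ nor $L$ depends on $K$.

Let $\chi_z$ be a Lipschitz function of $\|z\|_+$ that equals $1$ on
$[0,R]$ and $0$ on $[2R,\infty)$. We have
$\|H_0^{-1}Qy\|_+\leq K^{-1/2}\|y\|$. Thus for $K\geq K_0=4L^2$ and
$\|z\|_+\leq2R$, the map
\[
\psi\mapsto-\chi_zH_0^{-1}Q\,G(z+\psi)
\]
sends $\{\psi\in Q\hh_r:\|\psi\|_+\leq R\}$ into itself and is a
contraction with constant $\frac12$. It is Lipschitz in $z$, hence so is
its fixed point $\psi_z$. We put $M_z=\chi_zm(\phi_z)$ and extend $\psi_z$
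and $M_z$ by zero. The fixed point equation is (\ref{high}).

To prove (\ref{J}), abbreviate $T=\|\phi_z\|_+^2$, $n=\|\phi_z\|^2$ and
$\V=\V(\phi_z)$. Suppose first that $\|z\|_+\leq R$ and $n\geq\frac12$,
and let $u_z=\phi_z/\sqrt n$. Then
\begin{align*}
J(z)&=T+\V-(T+2\V)(n-1)+\Lambda(n-1)^2\\
&=\frac Tn+\frac\V{n^2}
+\Big(\Lambda-\frac Tn-\frac{2n+1}{n^2}\,\V\Big)(n-1)^2\,.
\end{align*}
The bracket is at least $\Lambda-4m_*\geq1$, and
$\|\phi_z-u_z\|\leq|n-1|$. Since
$T/n+\V/n^2=\|u_z\|_+^2+\V(u_z)$, the claim follows from (\ref{VGP}).

In the remaining cases we take for $u_z$ a fixed GP minimizer, so that
$\Egp_g[u_z]\leq\bar E$. If $\|z\|_+\leq R$ and $n<\frac12$, then
$J(z)\geq\Lambda/4\geq\bar E+1$ and $\|\phi_z-u_z\|\leq2$. If
$\|z\|_+>R$, then $T>R^2$ and $-M_z(n-1)\geq-m_*^2/(4\Lambda)\geq-1$.
Hence $J(z)\geq T-1\geq\bar E+T/2$, while
$\|\phi_z-u_z\|^2\leq2n+2\leq4T$.
\end{proof}

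\subsection{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{main}

Both theorems rest on the following two bounds.

\begin{lem}[Upper bound]\label{L3}
There is a constant $C$, independent of $r$, such that
$\Eqm_r(N,a)\leq N\Engp_r(g)+C$ for $N\geq C$ and $g=Na\leq g_0$.
\end{lem}

\begin{lem}[Lower bound]\label{L4}
For each $r$ there is a constant $C_*\geq1$ with the following property.
Let $N\geq1$ and $g=Na\leq g_0$, and let $\Gamma$ be a bosonic
$N$-particle density matrix over $\hh_r$ with finite energy. Then
\begin{equation}
\delta:=\frac1N\big(\Tr[H_{N,a}\Gamma]-N\Engp_r(g)+C_*\big)\geq\frac1N\,.
\end{equation}
Moreover, $\Gamma$ is represented with accuracy $\delta$ by a measure
$\nu$ that satisfies (\ref{nuGP}) and is supported on unit vectors with
$\|u\|_+\leq C$.
\end{lem}

Theorem~\ref{T2} is an immediate consequence. Letting $r\to\infty$ in
Lemma~\ref{L3} also gives the upper bound in Theorem~\ref{T1}(a). We now
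derive the rest of Theorem~\ref{T1}.

We use the following facts from representation theory \cite{Fu}. The
Schur--Weyl decomposition is
$\hh^{\otimes N}=\bigoplus_\lambda\mathcal S_\lambda\otimes
\mathcal M_\lambda(\hh)$. Here $\lambda$ runs over Young diagrams with $N$
boxes, and $\mathcal S_\lambda$ is the irreducible representation of the
permutation group $S_N$. Permutation invariant operators act on the second
factor only. For $\hh=L^2(\R^3)$, the symmetric tensor power of $\hh_r$ is
the sum of $\mathcal M_\lambda(\hh)\otimes\mathcal M_\lambda(\C^r)$ over
diagrams with at most $r$ rows. Tracing out the internal states turns a
product state $\Gamma_1\otimes\Gamma_2$ on such a summand into
$(\dim\mathcal S_\lambda)^{-1}1\otimes\Gamma_1$. Finally, if
$\lambda=\lambda'+\lambda''$ row by row, then the restriction of
$\mathcal S_\lambda$ to $S_{|\lambda'|}\times S_{|\lambda''|}$ contains
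$\mathcal S_{\lambda'}\otimes\mathcal S_{\lambda''}$, by the
Littlewood--Richardson rule.

By (\ref{sob}), $\int\rho_\gamma^2\leq C(\Tr[H_0\gamma])^2$. Hence $\Endm$
is Lipschitz on $[0,g_0]$, and
\begin{equation}\label{C0}
N\Endm(Na)-N'\Endm(N'a)\leq C_0(N-N')\qquad(0\leq N'\leq N)\,.
\end{equation}
We fix $r$ so large that the mean of the lowest $r+1$ eigenvalues of $H_0$
on $L^2(\R^3)$ is at least $C_0+1$. With the corresponding $C_*$, let
\[
\delta_\Gamma=N^{-1}\big(\Tr[H_{N,a}\Gamma]-N\Endm(g)+C_*\big)\,.
\]
We claim that $\delta_\Gamma\geq1/N$, and that the conclusion of (b) holds
with $\delta_\Gamma$ in place of $\delta$. This gives (a), and also (b),
because $\delta_\Gamma\leq C(1+\zeta)/N$ by the upper bound.

We may average $\Gamma$ over permutations. The claim is preserved under
convex combinations, since $\delta_\Gamma$ is affine in $\Gamma$ and the
square root is concave. It therefore suffices to consider
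\begin{equation}\label{irr}
\Gamma=(\dim\mathcal S_\lambda)^{-1}1\otimes|\Xi\rangle\langle\Xi|\,,
\qquad\Xi\in\mathcal M_\lambda(\hh)\,.
\end{equation}
This is the permutation average of the state $\sigma\otimes\Xi$, for
{\it any} unit vector $\sigma\in\mathcal S_\lambda$.

Let $\lambda''$ consist of the columns of $\lambda$ that are longer than
$r$, and $\lambda'$ of the others. Let $k=|\lambda''|$, $N'=N-k$ and
$g'=N'a$. Choose
$\sigma=\sigma'\otimes\sigma''\in\mathcal S_{\lambda'}\otimes
\mathcal S_{\lambda''}$, with $\sigma''$ antisymmetric within each column
of $\lambda''$. In the state $\sigma\otimes\Xi$, the last $k$ particles
form antisymmetric groups of more than $r$ particles each. Their one-body
energy is thus at least $(C_0+1)k$. The marginal of the first $N'$
particles has symmetry type $\lambda'$. After averaging over $S_{N'}$, it
is the partial trace of a bosonic state $\Gamma'$ over $\hh_r$. We choose
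the factor of $\Gamma'$ in $\mathcal M_{\lambda'}(\C^r)$ to be the highest
weight vector.

Let $\delta'$ and $\nu'$ be given by Lemma~\ref{L4} for $\Gamma'$. We drop
all interactions involving the last $k$ particles and use (\ref{C0}). This
gives
\begin{equation}\label{key}
N\delta_\Gamma\geq k+N'\delta'+N'\big(\Engp_r(g')-\Endm(g')\big)\,.
\end{equation}
(For $N'=0$ the right side is just $k$.) In particular,
$\delta_\Gamma\geq1/N$.

If $k\geq N/2$, then $\delta_\Gamma\geq\frac12$, and the point mass at a
GP minimizer trivially has the required properties. Otherwise, let $\nu$
be the image of $\nu'$ under $u\mapsto\gamma_u$. By (\ref{key}),
\[
\delta'+\Engp_r(g')-\Endm(g')\leq2\delta_\Gamma\,,\qquad
g-g'\leq g_0\delta_\Gamma\,.
\]
Since $\int\rho_u^2\leq C$ on the support of $\nu'$ and
$\Endm(g)\geq\Endm(g')$, the bound (\ref{nuGP}) for $\nu'$ implies
(\ref{nuDM}).

A randomly chosen $n$-tuple of particles contains one of the last $k$ with
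probability at most $nk/N\leq n\delta_\Gamma$. For $n\leq N'$,
$\Gamma^{(n)}$ is therefore a convex combination of the partial trace of
$\Gamma'^{(n)}$ and another state, the latter with weight at most
$n\delta_\Gamma$. Hence (\ref{R1}) and (\ref{R2}) carry over from
$\Gamma'$ to $\Gamma$. For $n>N'$ we have $\delta_\Gamma\geq1/(2n)$, and
(\ref{R1}) is trivial. This proves the claim.

Part (c) follows from (b) and Proposition~\ref{P1}, using
$\|\gamma^{\otimes n}-(\gdm)^{\otimes n}\|_1\leq n\|\gamma-\gdm\|_1$ in
(\ref{R1}) and $\Pi=1-\Pdm$ in (\ref{R2}). \qed

\subsection{Proof of Lemma~\ref{L3}}\label{upper}

Let $u\in\hh_r$ be a GP minimizer and $\rho=|u|^2$. It satisfies
$(H_0+8\pi g\rho)u=\mu u$, with
$\mu=\Engp_r(g)+4\pi g\int\rho^2\leq2\bar E$. The diamagnetic inequality
gives $|u_\sigma|\leq e^\mu e^{\Delta}|u_\sigma|$ for each component.
Hence $\rho\leq C$, independently of $r$.

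Let $\Psi=F\,u^{\otimes N}$, with $F$ real, symmetric and bounded. As in
\cite{LSY00,S03}, the equation for $u$ implies
\begin{multline}\label{gsr}
\big\langle\Psi,(H_{N,a}-N\Engp_r(g))\Psi\big\rangle
=\int\prod_i\rho(x_i)\,dx_i\,\Big[\sum_i|\nabla_iF|^2\\
+\Big(\sum_{i<j}v_a(x_i-x_j)-8\pi g\sum_i\rho(x_i)
+4\pi gN\!\int\!\rho^2\Big)F^2\Big]\,.
\end{multline}

\medskip\noindent{\it The trial state.}
For $2R_0a\leq\ell\leq1$ let $f=\min\{1,f_{v_a}/f_{v_a}(\ell)\}$ and
$p=1-f^2$. Both $p$ and $\nabla f$ vanish for $|x|>\ell$. By
(\ref{newton}) and the variational principle,
\begin{equation}\label{fprop}
p\leq\frac{2a}{|x|}\,,\qquad|\nabla f|\leq\frac{2a}{|x|^2}\,,\qquad
\int\big(2|\nabla f|^2+v_af^2\big)=\frac{8\pi a}{1-a/\ell}\,.
\end{equation}
Thus $\eps:=N\|p*\rho\|_\infty\leq C\ell^2$. We fix $\ell$, independently
of $N$, such that $\eps\leq1/32$. This is possible for $N\geq C$. Define
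\[
F=\prod_{i<j}f(x_i-x_j)\prod_ie^{\theta(x_i)}\,,\qquad
\theta=\tfrac12(N-1)\,p*\rho\,.
\]
For $0\leq n\leq N$, let $\langle\cdot\rangle_n$ denote expectation in the
probability measure
\[
Z_n^{-1}\prod_{i<j\leq n}f(x_i-x_j)^2
\prod_{i\leq n}e^{2\theta(x_i)}\rho(x_i)\,dx_i\,.
\]
Then $Z_N=\|\Psi\|^2$. Adding a particle at $x$ produces the factor
\[
Y_n(x)=e^{2\theta(x)}\prod_{j\leq n}\big(1-p(x-x_j)\big)\,,\qquad
0\leq Y_n\leq e^\eps\leq2\,.
\]
Let $\bar Y_n=\int Y_n\rho$. Since $Y_n(x)\geq1-\sum_jp(x-x_j)$, we have
$\bar Y_n\geq1-\eps$. Consequently
\begin{equation}\label{Z}
Z_{n+1}/Z_n=\langle\bar Y_n\rangle_n\geq\tfrac12\,,
\end{equation}
and the one-particle marginal of $\langle\cdot\rangle_n$ is at most
$4\rho$.

\medskip\noindent{\it Fluctuations.}
Let $\sigma_n=\sup_x\langle(Y_n(x)-1)^2\rangle_n\leq1$. We claim that
\begin{equation}\label{sigma}
\sigma_{N-2}+\sigma_{N-3}\leq C/N\,.
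\end{equation}
Fix $x$ and $2\leq n\leq N-1$, and put $p_j=p(x-x_j)$. We have
$0\leq e^{-\sum p_j}-\prod(1-p_j)\leq\frac12\sum p_j^2$ and
$|Y_n-1|\leq1$. Therefore
\begin{equation}\label{Ybound}
(Y_n(x)-1)^2\leq8\Big(\sum_jp_j-2\theta(x)\Big)^2+2\sum_jp_j^2\,.
\end{equation}
The last sum has expectation at most $CN\|p\|_2^2\leq C/N$.

Let $\varphi(y)=p(x-y)-p*\rho(x)$. Then $\int\varphi\rho=0$,
$\int|\varphi|\rho\leq2\eps/N$ and $\int\varphi^2\rho\leq C/N^2$. The
bracket in (\ref{Ybound}) differs from $\sum_j\varphi(x_j)$ by at most
$\eps(N-n)/N$. We have $n\langle\varphi(x_1)^2\rangle_n\leq C/N$.
Moreover, with $Y=Y_{n-2}$,
\[
\langle\varphi(x_1)\varphi(x_2)\rangle_n=\frac{Z_{n-2}}{Z_n}
\Big\langle\iint(\varphi Y\rho)(y)\,\big(1-p(y-y')\big)\,
(\varphi Y\rho)(y')\,dy\,dy'\Big\rangle_{n-2}\,.
\]
The term with $p$ is bounded by
$C\|p*\rho\|_\infty\int\varphi^2\rho\leq C/N^3$. In the other term we
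write $\int\varphi Y\rho=\int\varphi(Y-1)\rho$. By (\ref{Z}) and Schwarz's
inequality, it is at most
$4(\int|\varphi|\rho)^2\sigma_{n-2}\leq16\eps^2N^{-2}\sigma_{n-2}$.
Altogether,
\[
\sigma_n\leq\frac CN+16\eps^2\frac{(N-n)^2}{N^2}+256\eps^2\sigma_{n-2}
\leq\frac CN+\frac{(N-n)^2}{N^2}+\frac14\sigma_{n-2}\,.
\]
Iterating this inequality down to $n\in\{0,1\}$ proves (\ref{sigma}).

\medskip\noindent{\it The energy.}
Let $\beta=\frac12\nabla p*\rho$, so that $\|\beta\|_\infty\leq C/N$, and
let
\[
X(x,y)=\nabla f(x-y)+\beta(x)f(x-y)\,.
\]
Then $\nabla_iF=\sum_{j\neq i}X(x_i,x_j)F_{ij}$, where $F_{ij}$ is $F$
with the factor $f(x_i-x_j)$ omitted. We divide (\ref{gsr}) by $Z_N$, and
split $|\nabla_iF|^2$ into diagonal and off-diagonal terms.

First let $Y=Y_{N-2}$, $\bar Y=\bar Y_{N-2}$ and
$\tau=Z_{N-2}/Z_N\leq4$. The diagonal terms and the interaction together
equal
\[
\frac{N(N-1)}2\,\tau\,\Big\langle\iint
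\big(2|X(x,y)|^2+(v_af^2)(x-y)\big)(Y\rho)(x)(Y\rho)(y)\,dx\,dy
\Big\rangle_{N-2}\,.
\]
The terms containing $\beta$ contribute $O(1)$, since
$\|\nabla f\|_1\leq C/N$. By Young's inequality and (\ref{fprop}), the
rest is at most $4\pi gN\tau\langle\int\rho^2Y^2\rangle_{N-2}+C$.
Integrating out two particles in the same way gives
\begin{align*}
-8\pi gN\langle\rho(x_1)\rangle_N
&\leq-8\pi gN\tau\Big\langle\bar Y\int\rho^2Y\Big\rangle_{N-2}+C\,,\\
4\pi gN\int\rho^2
&\leq4\pi gN\tau\Big\langle\bar Y^2\int\rho^2\Big\rangle_{N-2}\,.
\end{align*}
Here we used $f^2=1-p$ and $\|p*\rho\|_\infty\leq1/N$ in the first line,
and $1\leq\tau\langle\bar Y^2\rangle_{N-2}$ in the second. The three
contributions add up to a square:
\[
4\pi gN\tau\Big\langle\int\rho^2(Y-\bar Y)^2\Big\rangle_{N-2}+C
\leq CN\sigma_{N-2}+C\leq C\,.
\]

Now let $Y=Y_{N-3}$ and $\eta_x(y)=f(x-y)X(x,y)\rho(y)$. The off-diagonal
terms equal $N(N-1)(N-2)Z_{N-3}/Z_N$ times
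\begin{equation}\label{off}
\Big\langle\iiint(Y\rho)(x)\,(Y\eta_x)(y)\cdot(Y\eta_x)(y')\,
\big(1-p(y-y')\big)\,dx\,dy\,dy'\Big\rangle_{N-3}\,.
\end{equation}
By (\ref{fprop}), $\|\eta_x\|_1+\|\eta_x\|_{6/5}\leq C/N$. The
Hardy--Littlewood--Sobolev inequality thus bounds the term with $p$ by
$Ca\sup_x\|\eta_x\|_{6/5}^2\leq C/N^3$. The choice of $\theta$ leads to
the cancellation
\[
\int\eta_x=-\beta(x)+\beta(x)\big(1-p*\rho(x)\big)=O(N^{-2})\,.
\]
Therefore
\[
\Big\langle\Big|\int Y\eta_x\Big|^2\Big\rangle_{N-3}
\leq2\|\eta_x\|_1^2\,\sigma_{N-3}+CN^{-4}\leq CN^{-3}\,.
\]
Hence (\ref{off}) is $O(N^{-3})$, and the off-diagonal terms are bounded
as well. \qed

\subsection{Proof of Lemma~\ref{L4}}\label{lower}

By convexity we may assume that $\Gamma=|\Psi\rangle\langle\Psi|$. With
the constants of Lemmas~\ref{L1} and~\ref{L2}, we fix
\begin{equation}\label{kappa}
\kappa=M_*+C_1(3R)^4+1\,,\qquad K=\max\{K_0,2\kappa\}\,.
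\end{equation}
In particular, $D$ does not depend on $N$ or $g$.

\medskip\noindent{\it Coherent states.}
We identify $\F(\hh_r)$ with $\F(P\hh_r)\otimes\F(Q\hh_r)$. Let
$|\sqrt Nz\rangle$ be the normalized coherent state in the first factor
with $c_j|\sqrt Nz\rangle=\sqrt Nz_j|\sqrt Nz\rangle$. The partial inner
product
\[
\tP(z)=(N/\pi)^{D/2}\langle\sqrt Nz|\Psi\rangle
\]
defines an isometry into $L^2(\C^D;\F(Q\hh_r))$. The function $\tP$ is
$e^{-N|z|^2/2}$ times a polynomial in $\bar z$, whose coefficients have at
most $N$ particles and finite energy. This justifies the integrations by
parts below.

For $j\leq D$, the operator $c_j$ is represented by the first of the
following differential operators, and we introduce a second one:
\[
c_j=\tfrac{\sqrt N}2\,z_j+\tfrac1{\sqrt N}\,\partial_{\bar z_j}\,,\qquad
b_j=\tfrac{\sqrt N}2\,\bar z_j+\tfrac1{\sqrt N}\,\partial_{z_j}\,.
\]
These form two mutually commuting systems of canonical commutation
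relations, and
\[
b_j\tP=0\,,\qquad c_j+b_j^*=\sqrt Nz_j\,.
\]
If $F$ is a compactly supported Lipschitz function on $\C^D$ with values
in a Hilbert space, it follows that
\begin{equation}\label{ibp}
\|b_j(F\otimes\tP)\|=N^{-1/2}\|\partial_{z_j}F\otimes\tP\|
\leq N^{-1/2}\operatorname{Lip}(F)\,.
\end{equation}
Let $\bb^*=\sum_{j\leq D}\xi_j\otimes b_j^*$ and
\[
\ba=\bc+\bb^*=\sqrt Nz+Q\bc=\sqrt N\phi_z+\bq\,,\qquad
\bq=Q\bc-\sqrt N\psi_z\,.
\]
The operators $\ba$ and $\bq$ act on $\F(Q\hh_r)$ for each $z$ separately.
We shall replace $\bc$ by $\ba$ in three places, each time at a bounded
cost.

\medskip\noindent{\it One-body energy.}
Since $b_j\tP=0$,
\begin{equation}\label{e1}
\Big\langle\Psi,\sum_iH_0^{(i)}\Psi\Big\rangle=\|H_0^{1/2}\bc\tP\|^2
=\|H_0^{1/2}\ba\tP\|^2-\sum_{j\leq D}e_j\,.
\end{equation}

\medskip\noindent{\it Particle number.}
The vector $\Psi$ has exactly $N$ particles. Hence
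\[
\Big(N|z|^2+\sum_{j>D}c_j^*c_j-N\Big)\tP
=D\tP+\sum_{j\leq D}b_j^*c_j^*\tP\,.
\]
We take the inner product with $M_z\tP$, move $b_j^*$ to the left, and use
(\ref{ibp}) and $\|c_j^*\tP\|\leq\sqrt{N+1}$. This gives
\begin{equation}\label{e2}
\Big|\int M_z\big(\|\ba\tP(z)\|^2-N\|\tP(z)\|^2\big)\,dz\Big|\leq C\,.
\end{equation}

\medskip\noindent{\it Interaction.}
The interaction energy is at least
$\frac12\|w^{1/2}\bc^{\otimes2}\tP\|^2$, where $w$ multiplies by $w(x-y)$
on $\hh_r^{\otimes2}$. We expand
\[
\tfrac12\big\|w^{1/2}\big(\bc^{\otimes2}\tP
-N\chi_zf_w\,\phi_z\otimes\phi_z\otimes\tP\big)\big\|^2\geq0\,.
\]
With
\begin{align*}
k_z(x,y)&=\chi_zU(x-y)\,\phi_z(x)\otimes\phi_z(y)\,,\\
I_z&=\tfrac12\chi_z^2\iint(Uf_w)(x-y)\,
\rho_{\phi_z}(x)\rho_{\phi_z}(y)\,dx\,dy\,,
\end{align*}
this shows that the interaction energy is at least
\begin{equation}\label{e3}
\re\langle k_z\otimes\tP,\bc^{\otimes2}\tP\rangle
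-N\int I_z\|\tP(z)\|^2dz\,.
\end{equation}
Since $k_z$ is symmetric and $\bb^*$ commutes with $\bc$,
\begin{multline*}
\big\langle k_z\otimes\tP,(\ba^{\otimes2}-\bc^{\otimes2})\tP\big\rangle
=2\sum_{j\leq D}\big\langle b_j(k_{j,z}\otimes\tP),\bc\tP\big\rangle\\
+\sum_{j,l\leq D}\big\langle\langle\xi_j\otimes\xi_l,k_z\rangle\tP,
b_j^*b_l^*\tP\big\rangle\,,
\end{multline*}
where $k_{j,z}=\chi_z\big(U*(\bar\xi_j\cdot\phi_z)\big)\phi_z$. By
(\ref{tri}) and Lemma~\ref{L2}, the map $z\mapsto k_{j,z}\in\hh_r$ is
compactly supported, bounded and Lipschitz, uniformly in $N$. The first
sum is therefore bounded by (\ref{ibp}) and $\|\bc\tP\|=\sqrt N$. The
second is bounded because $\|b_j^*b_l^*\tP\|\leq\sqrt2$. Thus we may
replace $\bc$ by $\ba$ in (\ref{e3}), up to an error $C$.

\medskip\noindent{\it The energy at fixed $z$.}
Combining (\ref{e1})--(\ref{e3}), we obtain
$\langle\Psi,H_{N,a}\Psi\rangle\geq\int\mathcal L_z\,dz-C$, where, with
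$\Phi=\tP(z)$,
\[
\mathcal L_z=\|H_0^{1/2}\ba\Phi\|^2
-M_z\big(\|\ba\Phi\|^2-N\|\Phi\|^2\big)
+\re\langle k_z\otimes\Phi,\ba^{\otimes2}\Phi\rangle-NI_z\|\Phi\|^2\,.
\]
We insert $\ba=\sqrt N\phi_z+\bq$. The terms linear in $\bq$ are
\[
2\sqrt N\re\Big\langle\big[(H_0-M_z)\phi_z
+\chi_z(U*\rho_{\phi_z})\phi_z\big]\otimes\Phi,\bq\Phi\Big\rangle\,,
\]
and they vanish by (\ref{high}). The terms without $\bq$ are
\[
N\big(\|\phi_z\|_+^2-M_z(\|\phi_z\|^2-1)+2\chi_z\V(\phi_z)-I_z\big)
\|\Phi\|^2\,.
\]
To the quadratic terms we apply Lemma~\ref{L1} with
$\phi=\chi_z^{1/2}\phi_z$, for which $\|\phi\|_+\leq3R$. By
(\ref{kappa}), they are at least
\[
\|\bq\Phi\|^2-\big(N\chi_z^2\V(\phi_z)-NI_z+C\big)\|\Phi\|^2\,.
\]
The terms with $I_z$ cancel, and we arrive at
$\mathcal L_z\geq(NJ(z)-C)\|\Phi\|^2+\|\bq\Phi\|^2$. By (\ref{J}), a
suitable choice of $C_*$ now gives
\begin{equation}\label{master}
N\!\int\!\Big(\Egp_g[u_z]-\Engp_r(g)+\tfrac18\|\phi_z-u_z\|^2\Big)
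\|\tP(z)\|^2dz+\|\bq\tP\|^2\leq N\delta-1\,.
\end{equation}
The left side is non-negative, so $\delta\geq1/N$. Let $\nu$ be the image
of $\|\tP(z)\|^2dz$ under $z\mapsto u_z$. It has the stated support and
satisfies (\ref{nuGP}).

\medskip\noindent{\it Reduced density matrices.}
Consider the unit vectors
\[
\Theta_n=\Big(\frac{(N-n)!}{N!}\Big)^{1/2}\bc^{\otimes n}\tP\,,\qquad
\Theta_n'(z)=u_z^{\otimes n}\otimes\tP(z)\,.
\]
Their reduced density matrices on $\hh_r^{\otimes n}$ are $\Gamma^{(n)}$
and $\int|u\rangle\langle u|^{\otimes n}d\nu(u)$, respectively. Both
(\ref{R1}) and (\ref{R2}) will therefore follow from
\begin{equation}\label{Theta}
\|\Theta_n-\Theta_n'\|^2\leq C_n\delta\,.
\end{equation}
Expanding $\ba=\bc+\bb^*$ and using $b_j\tP=0$, we find
$\|\Theta_n-N^{-n/2}\ba^{\otimes n}\tP\|\leq C_nN^{-1/2}$.

For fixed $z$, the operator $\ba$ does not raise the particle number, and
its norm on states with at most $N$ particles is at most $\sqrt N(1+|z|)$.
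Its components commute with each other. A telescoping sum thus gives
\[
\|N^{-n/2}\ba^{\otimes n}\tP(z)-\Theta_n'(z)\|
\leq n(1+|z|)^{n-1}\big\|(N^{-1/2}\ba-u_z)\tP(z)\big\|\,.
\]
Since $N^{-1/2}\ba-u_z=N^{-1/2}\bq+\phi_z-u_z$, the integral of the square
over $|z|\leq2$ is at most $C_n\delta$, by (\ref{master}).

For $|z|>2$ the square is at most $C_n|z|^{2n}\|\tP(z)\|^2$. In a state
with $m$ particles in the low modes, $N|z|^2$ has a Gamma distribution
with parameter $m+D$. Hence
$\int e^{N|z|^2/2}\|\tP(z)\|^2dz\leq2^{N+D}$. Since
$|z|^{2n}\leq C_ne^{-N}e^{N|z|^2/2}$ for $|z|>2$, this region contributes
at most $C_n(2/e)^N\leq C_n\delta$. This proves (\ref{Theta}). \qed

\subsection{Proof of Corollary~\ref{C1}}\label{deg}

For $x,y\in[0,1]$ and $N\geq3$ we have
$|x\ln x-y\ln y|\leq C(|x-y|+1/N)\ln N$. Thus positive operators $X,X'$
of bounded rank and trace at most one satisfy
\begin{equation}\label{fannes}
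|S(X)-S(X')|\leq C\big(\|X-X'\|_1+1/N\big)\ln N\,.
\end{equation}

For the upper bound, let $\Gamma$ be the normalized projection onto the
ground state space, and let $X=(1-\Pdm)\Gamma^{(1)}(1-\Pdm)$. Entropy is
subadditive, and it increases when off-diagonal blocks are removed. Hence
\[
\ln\NN=S(\Gamma)\leq NS(\Gamma^{(1)})
\leq NS(\Pdm\Gamma^{(1)}\Pdm)+NS(X)\,.
\]
By (\ref{rate}) and (\ref{fannes}), the first term on the right is
$NS(\gdm)+O(N^{1/2}\ln N)$. Also $m=\Tr X\leq C/N$ by (\ref{rate}), and
$\Tr[H_0X]\leq\Tr[h\Gamma^{(1)}]\leq C$. The diamagnetic and
Golden--Thompson inequalities give
$Z=\Tr e^{-H_0/N}\leq CN^{3/2}\int e^{-W/N}\leq N^C$. By the Gibbs
variational principle,
\[
S(X)\leq N^{-1}\Tr[H_0X]+m\ln(Z/m)\leq CN^{-1}\ln N\,.
\]

For the lower bound, take a ground state of the form (\ref{irr}), and use
the notation of Section~\ref{main}. Since $N\delta_\Gamma\leq C$,
(\ref{key}) gives $k\leq C$ and $\delta'\leq C/N$. By our choice of the
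highest weight vector, the reduced density matrix of $\Gamma'$ on $\C^r$
is $\omega=\operatorname{diag}(\lambda'_1,\dots,\lambda'_r)/N'$.

Let $\omega_u$ be the partial trace of $|u\rangle\langle u|$ over
$L^2(\R^3)$. It has the same non-zero eigenvalues as $\gamma_u$. By
(\ref{R1}) for $\Gamma'$, and by (\ref{nuDM}) and Proposition~\ref{P1},
\[
\Big\|\omega-\int\omega_u\,d\nu'(u)\Big\|_1
+\int\|\gamma_u-\gdm\|_1\,d\nu'(u)\leq CN^{-1/2}\,.
\]
Concavity of $S$ and (\ref{fannes}) now imply
$S(\omega)\geq S(\gdm)-CN^{-1/2}\ln N$. With $l_i=\lambda_i'+r-i$, the
dimension formula \cite{Fu} and Stirling's formula give
\[
\NN\geq\dim\mathcal S_\lambda\geq\dim\mathcal S_{\lambda'}
=\frac{N'!\prod_{i<j}(l_i-l_j)}{\prod_il_i!}
\geq N^{-C}e^{N'S(\omega)}\,.
\]
This completes the proof. \qed

\appendix
\section{Appendix: Proof of Proposition~\ref{P1}}

We first show that an operator $X=\Pdm X\Pdm$ is determined by its density
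$\rho_X$. The argument is taken from \cite{S02} and \cite[Sect.~4.2]{S03}.
For $\Omega=0$ the projection $\Pdm$ has rank one, and there is nothing to
prove.

For $\Omega\neq0$, use cylindrical coordinates $(s,\varphi,x_3)$ around
the axis. The operator $h$ commutes with $\Omega\cdot L$. On functions
$s^{|m|}y(s,x_3)e^{im\varphi}$ it acts on $y$ as
\[
-\Delta+V+8\pi g\rdm-m|\Omega|
\]
on $\R^{2|m|+2}\times\R$, restricted to functions that are radial in the
first variable. The potential is locally bounded. The ground state $y_m$
of this operator is therefore unique, and by Harnack's inequality it is
continuous and strictly positive, also at $s=0$. For $m<0$ the lowest
energy is strictly larger than for $-m$. Hence the range of $\Pdm$ has a
basis $s^my_me^{im\varphi}$, with $m$ in a finite set of non-negative
integers.

If $\rho_X=0$, then taking Fourier coefficients in $\varphi$ gives
\[
\sum_{j-l=d}X_{jl}\,s^{j+l}y_jy_l=0\qquad\text{for each }d\in\mathbb Z\,.
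\]
The exponents $j+l$ in this sum are distinct. Letting $s\to0$ shows
successively that all $X_{jl}$ vanish. Since the space of such $X$ is
finite dimensional, it follows that
\begin{equation}\label{inj}
\|X\|_1\leq C\|\rho_X\|_{L^1+L^2}\,.
\end{equation}

The lowest eigenvalue of $h$ is
$\mu=\Tr[h\gdm]=\Endm(g)+4\pi g\int(\rdm)^2$. Therefore
\begin{equation}\label{ident}
\eps:=\Edm_g[\gamma]-\Endm(g)
=\Tr[(h-\mu)\gamma]+4\pi g\int(\rho_\gamma-\rdm)^2\,.
\end{equation}
The spectral gap of $h$ gives $\Tr[(1-\Pdm)\gamma]\leq C\eps$. For
$\gamma_0=\Pdm\gamma\Pdm$, Schwarz's inequality then yields
\[
\|\rho_\gamma-\rho_{\gamma_0}\|_1\leq\|\gamma-\gamma_0\|_1
\leq C\sqrt\eps\,.
\]
Also $\|\rho_\gamma-\rdm\|_2\leq C\sqrt\eps$ by (\ref{ident}). Applying
(\ref{inj}) to $X=\gamma_0-\gdm$, we conclude that
$\|\gamma-\gdm\|_1\leq C\sqrt\eps$. \qed

\end{document}
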